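\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newtheorem{theorem}{Theorem}

\title{Universality of Aging in Hierarchical Diffusion with Multifractal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study aging on random trees with multifractal equilibrium weights, for reversible dynamics which need not be solvable. We prescribe only the total equilibrium flux over each barrier, of order $e^{-zh}$ per unit weight at height $h$. At low enough temperature we prove that the survival-return probability is self-averaging and lies between constant multiples of $t^{-x}(1+t/\tw)^{x-\lambda}$. Here $x=-\tau(2)/z$ and $\lambda=\tau(0)/z$, where $\tau$ is the {\it mass exponent}. On a class of trees we find the exact threshold, $z>\tau(-1)$, for this universality. When the coarse-grained fluxes converge, a $t/\tw$ scaling function exists up to a log-periodic modulation. These results extend Yoshino's law for one solvable model, and correct both its range of validity and its proposed independence of the transition matrix.
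\end{abstract}

\section{Introduction}

A long-standing picture of {\it aging} in glasses is {\it hierarchical diffusion}, the thermally activated motion of a state among nested valleys \cite{HK}--\cite{SH}. Yoshino \cite{Y} applied it to random trees with multifractal equilibrium weights. For one exactly solvable transition matrix, and assuming self-averaging, he derived a crossover of the survival-return probability from $t^{\tau(2)}$ at $t\ll\tw$ to $t^{-\tau(0)}$ at $t\gg\tw$. Numerical diagonalization led him to suggest that other transition matrices only change the unit of time.

To our knowledge, later work has left this question open. The theory of isotropic ultrametric semigroups \cite{BGPW} allows arbitrary weights but concerns the solvable rates. The estimates of \cite{BGHH} allow very singular rates, but the weight of a ball is there a single power of its radius. Effective resistances give diagonal and near-diagonal estimates for irregular weights \cite{BCK,Cr,KM}. Aging requires more, because the propagator must be summed over an initial distribution which is far from equilibrium on every scale. Aging has been established for trap models on trees \cite{BD,GG,FH}, on resistance spaces \cite{No} and in a log-correlated potential \cite{CLMS}. There it is caused by a few deep traps, a mechanism different from the present one.

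In the present paper we derive the aging law without diagonalizing the transition matrix, and without comparing its elements with those of a solvable one. The flux over a barrier may be spread over all pairs of states or carried by a single pair. We find that the exponents depend on the dynamics through one number $z$. Yoshino's solvable model has $z=1$, whereas his alternative with inverse weights has $z=1-2\tau(0)$ and therefore different exponents.

Section 2 defines the trees and the dynamics. Section 3 derives the aging law and examines where it ends, and section 4 discusses the results. Moment estimates and the construction of the scaling function are placed in the appendices.

\section{The Model}

\subsection{Random Trees and Mass Exponents}

We use the randomly branching process of \cite{Y}. The root is at level $H$ and has weight $1$, and the $N$ leaves are at level $0$. A node $A$ at level $n_A$ has height $h=n_Ab$ in units of the temperature, so large $b$ means low temperature. Independently of the others, each node above level $0$ has one child with probability $1-p$ and two children with probability $p>0$. A single child inherits the whole weight. Two children receive the fractions $\psi$ and $1-\psi$, with $\psi$ drawn from a fixed distribution on $[\delta,1-\delta]$, $\delta>0$.

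We write $\pi(A)$ for the weight of a node, $\pi_i$ for that of a leaf, and $\pi(A|B)=\pi(A)/\pi(B)$. The notation $i\in A$ means that the leaf $i$ lies under $A$, and $A\preceq B$ that $A$ is $B$ or a descendant of $B$. The ancestor of $i$ at level $m$ is $i_m$, and $A$ has $N_A$ leaves.

An over-line denotes the average over trees. The moments $M_s(A)=\sum_{i\in A}\pi(i|A)^s$ satisfy $\overline{M_s(A)}=\mu(s)^{n_A}$, where
\begin{equation}
\mu(s)=e^{b\tau(s)}=1-p+p\,\overline{\psi^s+(1-\psi)^s}.
\end{equation}
The mass exponent $\tau$ is convex and decreasing, with $\tau(1)=0$. We put $Z_s(A)=M_s(A)/\mu(s)^{n_A}$.

Positive constants $c,C$ may change from line to line, but never depend on times or levels. We write $f\asymp g$ for $cg\le f\le Cg$, and use $\wedge$ and $\vee$ for minimum and maximum.

\subsection{Trees with a Marked Leaf}

We need a two-level version of the size-biasing of \cite{KP,LPP}. For $0\le n,w\le H$, define a probability law on trees with a {\it marked} leaf $i$ by
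\begin{equation}\label{mark}
\avg{\zeta}_{nw}=\frac{\overline{\sum_i\pi(i|i_n)\pi(i|i_w)\,\zeta(i)}}{\mu(2)^{n\wedge w}\mu(0)^{H-n\vee w}} .
\end{equation}
The bias equals $\prod_m\rho_m^{s_m}$, where $\rho_m=\pi(i_{m-1}|i_m)$ and $s_m=1_{m\le n}+1_{m\le w}$. Because it factorizes, the steps along the marked line are independent, and $i_m$ has a single child with probability $(1-p)/\mu(s_m)$. The sub-trees branching off this line are independent unbiased trees. The sub-tree under $i_m$, with its relative weights, is again a marked tree and is independent of the rest. The choice $n=0$, $w=H$ gives back the unbiased law of the tree.

For $u\ge0$ we have $\avg{\rho_m^{-u}}=\mu(s_m-u)/\mu(s_m)$, so convexity of $\tau$ gives
\begin{equation}\label{rho}
\avg{\rho_m^{-u}}\le\mu(-u),\qquad
\avg{\rho_m^{-u}}\le\mu(1-u)\quad\mbox{if }s_m\ge1 .
\end{equation}

\subsection{The Master Equation}

Each node $A$ carries a symmetric non-negative matrix $\gamma^A_{ij}$, indexed by distinct leaves under $A$. We call it the {\it layer} of $A$. It may be any function of $n_A$ and of the sub-tree under $A$ with its relative weights. The rate from $j$ to $i$ and the master equation are
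\begin{equation}
W_{ij}=\sum_{A\ni i,j}\frac{\gamma^A_{ij}}{\pi(j|A)},\qquad
\frac{dP_i}{dt}=\sum_{j\ne i}(W_{ij}P_j-W_{ji}P_i).
\end{equation}
Detailed balance holds for every such choice. Two examples will be used.

The {\it power family} is defined for $0\le a\le1$ by
\begin{equation}\label{power}
\gamma^A_{ij}=(1-e^{-b})e^{-n_Ab}\,[\pi(i|A)\pi(j|A)]^a .
\end{equation}
For $a=1$ this is Yoshino's solvable model. For $a=0$ it is his alternative, in which the weight of the arrival state is replaced by the inverse weight of the departure state. In the {\it restricted} power family, (\ref{power}) is kept only when $A$ is the lowest common ancestor of $i$ and $j$, a modification also considered in \cite{Y}.

In the {\it chain}, the leaves are ordered from left to right. A branch point $A$ has $\gamma^A_{ij}=e^{-zn_Ab}$ for the one pair of neighboring leaves which it separates, and all other elements vanish. This is a multifractal version of the model of \cite{HK}.

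\subsection{Conditions on the Flux}

Fix $z>0$ and let $\Lambda=e^{zb}$. For a node $A$, with children $A',A''$ if it branches, define
\begin{equation}
V_A=\Lambda^{n_A}\sum_{\{i,j\}}\gamma^A_{ij},\qquad
U_A^{-1}=\Lambda^{n_A}\sum_{i\in A',\,j\in A''}\gamma^A_{ij}.
\end{equation}
We set $U_A=0$ if $A$ does not branch. The total equilibrium flux of the layer is $\Phi_A=\pi(A)\Lambda^{-n_A}V_A$, and the part joining its two sides is $\pi(A)\Lambda^{-n_A}/U_A$. We assume the following for some $\theta>0$.
\begin{itemize}
\item[(F)] At the root, $\avg{U^\theta}\le C$ and $\avg{V^r}\le C_r$ for all $r>0$, uniformly over all marked laws.
\item[(T)] For some $\sigma\in[1/2,1]$ with $\theta\le2\sigma$, we have $\tau(-\sigma)<\sigma z$ and $\tau(-2\sigma)<\theta z$.
\end{itemize}
Since $\tau$ is proportional to $1/b$, (T) is a condition of low temperature. By monotonicity and convexity of $\tau$ it implies
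\begin{equation}\label{T}
\max\{\mu(-\theta),\mu(-1)\}\le\mu(-2\sigma)<\Lambda^\theta\le\Lambda^{2\sigma},
\qquad \mu(-1)<\Lambda .
\end{equation}

We call the dynamics {\it Arrhenius} if $U$ and $V$ are bounded. Examples are the chain, and the power family at $a=1$ with $z=1$. For such dynamics we may take $\sigma=1$ and $\theta=2$, so that (T) becomes
\begin{equation}\label{arr}
z>\max\{\tau(-1),\tau(-2)/2\}.
\end{equation}

One more condition is needed only for the existence of a scaling function.
\begin{itemize}
\item[(R)] Fix $d$, $H-n$ and $H-w$, and let $H\to\infty$. Under $\avg{\cdot}_{nw}$ the following have a joint limit law: the top $d$ levels of the marked weighted tree, the numbers $Z_0(B)$, and the fluxes $\Lambda^H\sum_{i\in B,j\in B'}W_{ij}\pi_j$. Here $B\neq B'$ run over the nodes at level $H-d$.
\end{itemize}

\section{Aging Effect}

Conditions (F) and (T) are assumed in sections 3.1--3.3.

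\subsection{Growth of Quasi-Equilibrium Domains}

We first locate the equilibrated sub-trees by means of resistances, as in \cite{BCK,Cr,KM}. The operator $(Lf)_j=\sum_iW_{ij}(f_j-f_i)$ is symmetric for the norm $\|f\|^2=\sum_i\pi_if_i^2$. Its quadratic form is
\[
\cE=\sum_A\cE^A,\qquad
\cE^A(f)=\pi(A)\sum_{\{i,j\}}\gamma^A_{ij}(f_i-f_j)^2 .
\]
Let $E_\alpha$ and $\varphi_\alpha$ be its eigenvalues and normalized eigenvectors. The probability to go from $j$ to $i$ in time $t$ is $\pi_ik_t(i,j)$, and we use $k_t$ together with its resolvent:
\[
k_t(i,j)=\sum_\alpha e^{-E_\alpha t}\varphi_\alpha(i)\varphi_\alpha(j),\qquad
R_t(i,j)=\int_0^\infty e^{-u}k_{ut}(i,j)\,du .
\]
Thus $R_t$ is the kernel of $(1+tL)^{-1}$. With $\cQ(f)=\|f\|^2+t\cE(f)$ we have
\begin{equation}\label{var}
k_t(i,i)\le R_t(i,i)=\max_f\frac{f_i^2}{\cQ(f)},\qquad 0\le R_t(i,j)\le R_t(i,i),
\end{equation}
the last inequality being the maximum principle. A superscript $(m)$ will mean that all layers above level $m$ are deleted. By (\ref{var}), $R^{(m)}_t(i,i)$ is non-increasing in $m$.

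Define
\[
D_B=\sum_{A\preceq B}\frac{U_A\Lambda^{n_A}}{\pi(A)},\qquad S_B=\pi(B)D_B,\qquad
\cE_B=\sum_{A\preceq B}\cE^A .
\]
However the flux is distributed among the pairs of leaves,
\begin{equation}\label{osc}
(f_i-f_j)^2\le D_B\,\cE_B(f)\qquad(i,j\in B).
\end{equation}
To see this, suppose that $B$ branches and that (\ref{osc}) holds for its children. Some pair $i',j'$ on opposite sides satisfies $(f_{i'}-f_{j'})^2\le\cE^B(f)U_B\Lambda^{n_B}/\pi(B)$. For $i,j$ on opposite sides, pass through $i'$ and $j'$ and apply the Cauchy--Schwarz inequality to the three differences. The other cases of the induction are immediate.

It follows that $|f_i|\le\pi(B)^{-1/2}\|f\|+(D_B\cE_B(f))^{1/2}$, and hence
\begin{equation}\label{diag}
R^{(m)}_t(i,i)\le\frac{1+S_B/t}{\pi(B)}\qquad(i\in B,\ m\ge n_B).
\end{equation}
For $t\ge1$ let $n(t)=\lfloor\log t/\log\Lambda\rfloor$. The {\it quasi-equilibrium domain} of $i$ is its highest ancestor $B$ with $n_B\le n(t)$ and $S_B\le t$. It may be $i$ itself. For this $B$ put
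\[
K_t(i)=2/\pi(B),\qquad J_t(i)=\pi(i_{n(t)})K_t(i)\ge2 .
\]
Then $R_t^{(m)}(i,i)\le K_t(i)$ for all $m\ge n(t)$.

We next bound the exchange of probability between domains. The resolvent identity reads
\[
R_t^{(l)}(i,j)-R_t^{(l-1)}(i,j)=-t\sum_{n_A=l}\cE^A\bigl(R_t^{(l)}(i,\cdot),R_t^{(l-1)}(j,\cdot)\bigr).
\]
Only a node containing both $i$ and $j$ contributes. Summing over $l>m$ and using (\ref{var}), we obtain
\begin{equation}\label{off}
|R_t(i,j)-R_t^{(m)}(i,j)|\le t\,R^{(m)}_t(i,i)R^{(m)}_t(j,j)\sum_{A\ni i,j;\ n_A>m}\Phi_A .
\end{equation}
In particular, for $j\notin i_{n(t)}$,
\begin{equation}\label{off2}
R_t(i,j)\le K_t(i)\min\Bigl\{1,\ tK_t(j)\sum_{A\ni i,j}\Phi_A\Bigr\}.
\end{equation}

We return to a fixed time by an interpolation of Landau--Kolmogorov type. Let $g(u)=k_{ut}(i,j)\ge0$ and $\bar K=(K_t(i)K_t(j))^{1/2}$. Then $\int_1^2g\le e^2R_t(i,j)$. Since $y^Me^{-y}\le C_M/(1+y)$, the $M$-th derivative of $g$ is bounded by $C_M\bar K$ on $[1,2]$. A polynomial of degree less than $M$ is bounded on an interval by $C_M$ times its mean absolute value there. Applied to the Taylor polynomial of $g$ on $[1,1+\ell]$, this gives
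\[
g(1)\le C_M\bigl(R_t(i,j)/\ell+\bar K\ell^M\bigr)\qquad(0<\ell\le1).
\]
Choosing $\ell^{M+1}=R_t(i,j)/\bar K$, we get
\begin{equation}\label{interp}
k_t(i,j)\le C_\epsilon\,R_t(i,j)^{1-2\epsilon}\,[K_t(i)K_t(j)]^\epsilon ,
\end{equation}
where $\epsilon=1/(2M+2)$ is as small as we wish.

\subsection{Survival-Return Probability}

After a quench from $P_i(0)=1/N$, the probability that the states at times $\tw$ and $\tw+t$ coincide is
\begin{equation}\label{qdef}
q_H(t,\tw)=\frac1N\sum_{i,j}\pi_i^2\,k_t(i,i)\,k_{\tw}(i,j).
\end{equation}

Let us show that it is self-averaging. Couple the full dynamics with the one truncated at level $m$, until a deleted layer produces a jump. In the truncated dynamics $NP_j/\pi_j$ is at all times an average of the numbers $1/\pi_l$, $l\in j_m$. Bounding the probability of such a jump by the expected number of them gives, for any $u>1$,
\begin{align*}
N|q_H-q_H^{(m)}|&\le2(t+\tw)\sum_{n_A>m}\Phi_A\max_{l\in A}\pi_l^{-1}\\
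&\le2(t+\tw)\sum_{n_A>m}\Lambda^{-n_A}V_AM_{-u}(A)^{1/u}.
\end{align*}
By (\ref{T}) we can choose $u$ with $\mu(-u)^{1/u}<\Lambda$. H\"older's inequality and (F) then bound the mean of the right side by $C(t+\tw)e^{-cm}\overline N$.

On the other hand, $Nq_H^{(m)}$ and $N$ are sums of independent, identically distributed contributions from the sub-trees at level $m$. The number of these diverges with $H$, so $q_H^{(m)}$ converges in probability to the ratio of the means. Since $\overline N/N$ is tight (Appendix A), we may let $m\to\infty$. We conclude that
\begin{equation}\label{self}
q_H(t,\tw)\ \longrightarrow\ q(t,\tw)\equiv\lim_{H\to\infty}\overline{Nq_H}\,/\,\overline N
\quad\mbox{in probability.}
\end{equation}
The same argument applies if, as in \cite{Y}, the root is forced to branch and its layer is multiplied by a constant. The limit is unchanged.

For $t,\tw\ge1$ put $n=n(t)$ and $w=n(\tw)$, and take $H\ge n\vee w$. Comparing (\ref{qdef}) with (\ref{mark}) gives the identity
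\begin{equation}\label{ident}
\overline{Nq_H}\,/\,\overline N=Q_{nw}\avg{XY}_{nw},\qquad
Q_{nw}=\mu(2)^{n\wedge w}\mu(0)^{w-n\vee w},
\end{equation}
where
\[
X=\pi(i_n)k_t(i,i),\qquad Y=\mu(0)^{-w}\pi(i_w)\sum_jk_{\tw}(i,j).
\]
The individual rates now enter only through $\avg{XY}_{nw}$.

\subsection{Crossover Behavior}

We show that $\avg{XY}\asymp1$, where from now on the average is $\avg{\cdot}_{nw}$. Let $S_B^{(d)}$ be the part of $S_B$ due to nodes at least $d$ levels below $B$. For $B$ at level $w$ and $A=i_{w+d}$ put
\[
\xi_B=\mu(0)^{-w}\sum_{j\in B}J_{\tw}(j)^\sigma,\qquad
\Xi_d=\sum_{B\preceq A;\ n_B=w,\ B\ne i_w}\pi(B|A)^{-\sigma}\xi_B .
\]
Appendix B proves that, for some $u>2$,
\begin{align}
\avg{(\Lambda^{-m}S^{(d)}_{i_m})^\theta}&\le Ce^{-cd},\label{m1}\\
\avg{\Lambda^m\Psi_{m+d}/\pi(i_m)}&\le Ce^{-cd},\qquad \Psi_m\equiv\sum_{l>m}\Phi_{i_l},\label{m2}\\
\avg{J_t(i)^u}+\avg{J_{\tw}(i)^u}+\avg{\xi_{i_w}^2}&\le C,\label{m3}\\
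\avg{\Xi_d^2}^{1/2}&\le C\Lambda^{\sigma d}e^{-cd}.\label{m4}
\end{align}

\subsubsection{Upper Bound}

Since $X\le J_t(i)$, the variable $X$ is bounded in $L^u$. We claim that $Y$ is bounded in $L^v$ for every $v\in[1,2)$.

For $j\in i_w$, use $R_{\tw}(i,j)\le K_{\tw}(i)$ in (\ref{interp}). By H\"older's inequality, these leaves contribute to $Y$ at most
\[
CJ_{\tw}(i)\,\mu(0)^{-w}\sum_{j\in i_w}J_{\tw}(j)^\epsilon
\le CJ_{\tw}(i)\,Z_0(i_w)^{1-\epsilon/\sigma}\xi_{i_w}^{\epsilon/\sigma}.
\]
All positive moments of $Z_0$ are bounded (Appendix A). By (\ref{m3}), this contribution is bounded in $L^v$ when $\epsilon$ is small.

For $j\notin i_w$, insert (\ref{off2}) in (\ref{interp}) and use $(1\wedge y)^{1-2\epsilon}\le y^{\sigma-2\epsilon}$:
\[
k_{\tw}(i,j)\le CK_{\tw}(i)^{1-\epsilon}K_{\tw}(j)^{\sigma-\epsilon}\sum_{A\ni i,j}(\tw\Phi_A)^{\sigma-2\epsilon}.
\]
For $A=i_{w+d}$ we have $\tw\Phi_A\le\Lambda^{1-d}V_A\pi(A)$. After multiplication by $\pi(i_w)$, the weights combine into $\pi(i_w|A)^\epsilon\pi(j_w|A)^{\epsilon-\sigma}\le\pi(j_w|A)^{-\sigma}$. These leaves therefore contribute at most $\sum_{d\ge1}Y_d$, where
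\[
Y_d=CJ_{\tw}(i)\,(\Lambda^{-d}V_{i_{w+d}})^{\sigma-2\epsilon}\,\Xi_d .
\]
The factor $J_{\tw}(i)$ depends only on the sub-tree under $i_w$, so it is independent of $\Xi_d$. From (\ref{m3}), (\ref{m4}), (F) and H\"older's inequality we get, for small $\epsilon$,
\begin{equation}\label{far}
\avg{Y_d^v}^{1/v}\le Ce^{-cd}.
\end{equation}
This proves the claim. Taking $v$ close to $2$, we see that $XY$ is bounded in $L^r$ for some $r>1$.

\subsubsection{Lower Bound}

Let $B=i_m$ and $f=(1-e^{-tL/2})1_B$. Since $(1-e^{-y/2})^2(1+y)\le2y$, we have $\cQ(f)\le2t\cE(1_B)\le2t\Psi_m$. If $t\Psi_mK_t(i)\le1/8$, then (\ref{var}) gives $f_i\le1/2$, that is, $\sum_{j\in B}\pi_jk_{t/2}(i,j)\ge1/2$. By the Cauchy--Schwarz inequality,
\[
k_t(i,i)=\sum_j\pi_jk_{t/2}(i,j)^2\ge\frac1{4\pi(B)} .
\]
Take $m=(n+d)\wedge H$ with $d$ a large constant. By (\ref{m2}) and (\ref{m3}) the condition holds with probability at least $0.9$, and then $X\ge c_0\equiv\delta^d/4$. Likewise $\pi(i_w)k_{\tw}(i,i)\ge c_0$ with probability at least $0.9$.

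Now let $B$ be the ancestor of $i$ at level $(w-d')\vee0$. For a large constant $d'$, (\ref{m1}) gives $\pi(i_w)D_B\le c_0\tw/4$ with probability at least $0.9$. By Appendix A, $Z_0(B)\ge c$ with probability at least $0.9$. All four events occur together with probability at least $0.6$.

The spectral sum gives $\cE(k_{\tw}(i,\cdot))\le k_{\tw}(i,i)/\tw$. On these events, (\ref{osc}) therefore implies for $j\in B$ that
\[
[k_{\tw}(i,i)-k_{\tw}(i,j)]^2\le D_Bk_{\tw}(i,i)/\tw\le k_{\tw}(i,i)^2/4 .
\]
Hence $Y\ge c_0N_B/(2\mu(0)^w)\ge c$, and $\avg{XY}\ge c$.

\subsubsection{The Aging Law}

We insert these bounds in (\ref{ident}) and use $\Lambda^n\asymp t$ and $\Lambda^w\asymp\tw$. For $\tw=0$ the same identity holds with $w=0$ and $Y=1$. This proves our main result.

\begin{theorem}
For every dynamics satisfying {\rm (F)} and {\rm (T)}, the survival-return probability converges in probability to a non-random limit $q$. For all $t,\tw\ge1$,
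\begin{equation}\label{law}
q(t,\tw)\asymp t^{-x}\Bigl(1+\frac t{\tw}\Bigr)^{x-\lambda},\qquad
x=-\frac{\tau(2)}z,\quad\lambda=\frac{\tau(0)}z,
\end{equation}
and $q(t,0)\asymp t^{-\lambda}$.
\end{theorem}

Condition (F) allows each level to be multiplied by an arbitrary factor between two constants. Condition (R) removes this freedom and gives a true limit, as we prove in Appendix C.

\begin{theorem}
If {\rm (R)} also holds, then for all $t,\tw>0$ the limit over integers $\nu$
\begin{equation}\label{scal}
\lim_{\nu\to\infty}\Lambda^{\nu x}q(\Lambda^\nu t,\Lambda^\nu\tw)=t^{-x}\,\tilde q(t/\tw,\log\tw)
\end{equation}
exists. The function $\tilde q$ has period $zb$ in its second argument, and $\tilde q(y,\cdot)\asymp(1+y)^{x-\lambda}$.
\end{theorem}

\subsection{Dependence on the Transition Matrix}

For the power family, restricted or not, take $z=1-2\tau(a)$. Then $\Lambda e^{-b}=\mu(a)^{-2}$, and
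\[
V_A\le Z_a(A)^2,\qquad U_A\le\frac C{Z_a(A')Z_a(A'')} .
\]
The two factors in the denominator are independent. The moment bounds of Appendix A therefore give (F) whenever
\begin{equation}\label{theta}
(1-p)\mu(a)^\theta<\mu(2).
\end{equation}
Condition (R) is also checked there, and we obtain the following.

\begin{theorem}
For the power family, restricted or not, {\rm (\ref{law})} and {\rm (\ref{scal})} hold with
\[
x=\frac{-\tau(2)}{1-2\tau(a)},\qquad\lambda=\frac{\tau(0)}{1-2\tau(a)},
\]
provided that some $\theta$ satisfies {\rm (T)} and {\rm (\ref{theta})}.
\end{theorem}

Since $\mu(2)>1-p$, (\ref{theta}) holds for small $\theta$, and (T) then holds for all large $b$. The theorem also covers both examples of \cite{Y}, namely $p=0.1$, $b=1$ and $\psi=0.2$ or $0.5$, for every $a\in[0,1]$. Indeed, with $\sigma=1/2$ and $\theta=0.55$,
\[
z>0.809,\quad\tau(-1/2)<0.22,\quad\tau(-1)<0.43,\quad
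0.9\times1.1^{0.55}<0.95\le\mu(2).
\]

Restricting the solvable rates to the lowest common ancestor thus preserves the exponents. Using inverse weights does not. In the two examples it raises $\lambda$ from $\log1.1\simeq0.095$ to $\log1.1/(1-2\log1.1)\simeq0.118$, which no change in the unit of time can absorb. As a check, uniform weights and $a=1/2$ give the known exponent $\tau(0)/(1-\tau(0))$ of \cite{OS,BH}.

\subsection{Limits of the Universality}

\subsubsection{The Threshold}

\begin{theorem}
Suppose that $\tau(-2)<2\tau(-1)$, as is true for example when $p=1$ and $\psi$ is fixed. Then the conclusions of Theorem 1 hold for all Arrhenius dynamics with exponent $z>0$ if and only if $z>\tau(-1)$.
\end{theorem}

Sufficiency follows from (\ref{arr}). For necessity, consider the chain with $\Lambda\le\mu(-1)$. In the chain, $D_B$ is exactly the resistance between the two end leaves of $B$. For a tree of $n$ levels put
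\[
t_n\equiv\overline S=p\sum_{d<n}\Lambda^{n-d}\mu(-1)^d\ge pn\Lambda^n .
\]
Since $\mu(-2)<\mu(-1)^2$, the recursion (\ref{rec}) of Appendix B with $r=2$, $s=1$ bounds the $L^2$ norm of the $d$-th term of $S$ by $C\Lambda^{n-d}\mu(-1)^d$. Thus $\overline{S^2}\le Ct_n^2$. By the Paley--Zygmund inequality, $S\ge t_n/2$ with probability at least $c$.

Call a node $B$ at level $n+2$ {\it slow} if it has four grandchildren $B_1,\dots,B_4$, from left to right, and $S_{B_1},S_{B_4}\ge t_n/2$. This has probability at least $c$. For such a node let $f$ vanish outside $B$ and equal $1$ on $B_2$ and $B_3$. Along $B_1$ and $B_4$ let it rise from $0$ at the outer end to $1$ at the inner end, linearly in the resistance. Then
\[
\cE(f)=D_{B_1}^{-1}+D_{B_4}^{-1}\le2\pi(B)/t_n,\qquad\|f\|^2\ge\delta^2\pi(B).
\]
These functions have disjoint supports. By Jensen's inequality, each contributes at least $e^{-2/\delta^2}$ to ${\rm Tr}\,e^{-t_nL}=Nq_H(t_n,0)$. The law of large numbers gives, with probability tending to one as $H\to\infty$,
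\[
q_H(t_n,0)\ge c\mu(0)^{-n}=c\Lambda^{-n\lambda}\ge c(pn)^\lambda\,t_n^{-\lambda}.
\]
So the bound $q(t,0)\le Ct^{-\lambda}$ fails, which proves the theorem. For uniform weights, this threshold is the transition of the chain to ordinary diffusion found in \cite{TD}.

\subsubsection{The Solvable Model at All Temperatures}

For the unrestricted model with $a=1$ we can dispense with (T). Level $m\ge1$ has a clock of rate $(1-e^{-b})e^{-mb}$. When it rings, the state is redrawn from equilibrium under its ancestor at that level. The highest level rung by time $t$, taken as $0$ if there is none, has the distribution
\[
\omega_0(t)=\exp(-te^{-b}),\qquad\omega_n(t)=\exp(-te^{-(n+1)b})-\exp(-te^{-nb}).
\]
Given this level, the state is in equilibrium under the corresponding ancestor. Truncation at level $m$ changes $q_H$ by at most $(t+\tw)e^{-mb}$, so (\ref{self}) still holds. Using (\ref{mark}) we find exactly
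\begin{align*}
q(t,\tw)&=\sum_{n,w\ge0}\omega_n(t)\,\omega_w(\tw)\,Q_{nw}\,\avg{Z_0(i_w)}_{nw},\\
\avg{Z_0(i_w)}_{nw}&=\mu(0)^{-w}\Bigl[1+\sum_{m=1}^w\Bigl(1-\frac{1-p}{\mu(s_m)}\Bigr)\mu(0)^{m-1}\Bigr]\asymp1 .
\end{align*}

Put $x=-\tau(2)$ and $\kappa=\tau(0)+\tau(2)\ge0$, so that $Q_{nw}=e^{-xnb-\kappa b(n-w)_+}$. For $t\ge1$ we have $\omega_n(t)\le te^{-nb}$, with a matching lower bound for $n\ge n(t)$. Also $\sum_n\omega_n(t)e^{unb}\asymp t^u$ for $u<1$. These facts give $q\le Ct^{-x}$ in all cases, and $q\le Ct^{-x}(\tw/t)^\kappa$ if $\kappa<1$. If $\kappa>1$, then
\[
\sum_w\omega_w(\tw)e^{-\kappa b(n-w)_+}\le C\tw e^{-nb},
\]
so $q\le Ct^{-x}\tw/t$. Matching lower bounds come from the single term $(n,w)=(n(t),n(\tw))$, or from $(n(t),n(t))$ when $\kappa>1$ and $t\ge\tw$. For $\kappa\ne1$ and $t,\tw\ge1$, the form (\ref{law}) therefore holds with
\begin{equation}\label{newlam}
x=-\tau(2),\qquad\lambda=\min\{\tau(0),\,1-\tau(2)\}.
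\end{equation}
The value $\lambda=\tau(0)$ of \cite{Y} must be replaced by $x+1$ when $\kappa>1$. The relation $\lambda=x+1$ was observed numerically in a different hierarchical model \cite{GRS}.

\section{Discussions}

We have shown that the two power laws of multifractal hierarchical diffusion do not depend on solvability. At low temperature they follow from the total flux over each barrier. The dynamics sets the height $z^{-1}\log\tw$ of the aged sub-trees, while the ratio $\lambda/x=-\tau(0)/\tau(2)$ is a static property of the landscape.

We found two ways in which the law can end as the temperature rises. In the chain, many low barriers in series become more important than the highest one. In the solvable model, the rare trajectories which cross a very high barrier before $\tw$ come to dominate the return probability, and this produces (\ref{newlam}).

Outside the class of Theorem 4 we do not claim that (T) is optimal. Nor do we claim that the shape of $\tilde q$ is the same for different dynamics. We have kept $\psi$ away from $0$ and $1$, and have taken $H\to\infty$ before the long-time limit. Times which grow exponentially with $H$ would need a separate treatment, since a single tree may then lack the rare sub-trees which determine $\tau(2)$.

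\appendix

\section{Normalized Moments}

In this appendix we show, for $0\le a\le1$ and uniformly over marked laws, that $Z_a$ has bounded moments of every positive order and of order $-\theta$ under (\ref{theta}). In particular $1/Z_0$ is always tight. Since $Z_1=1$, we may take $a<1$, so that $\mu(a)>1$.

Let $Z_{a,n}$ refer to an unbiased tree of $n$ levels. For an integer $r\ge2$, expansion at the root gives
\[
\overline{Z_{a,n}^r}\le\frac{\mu(ra)}{\mu(a)^r}\,\overline{Z_{a,n-1}^r}
+C\sum_{0<l<r}\overline{Z_{a,n-1}^l}\;\overline{Z_{a,n-1}^{r-l}} .
\]
The first coefficient is less than one, so all positive moments are bounded, by induction on $r$. As the tree grows downward, $Z_{a,n}$ is a positive martingale, which converges almost surely and in $L^2$. The probability $y<1$ that its limit vanishes obeys $y=(1-p)y+py^2$, so $y=0$. Hence $\chi(\eta)\equiv\sup_n{\rm Prob}(Z_{a,n}\le\eta)$ tends to zero with $\eta$.

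In a marked tree with root $B$, let $B_l$ be the sibling of the marked node $l$ levels below $B$, when it exists. Then
\begin{equation}\label{spine}
Z_a(B)=\pi(i|B)^a\mu(a)^{-n_B}+\sum_l\mu(a)^{-l}\pi(B_l|B)^aZ_a(B_l).
\end{equation}
Minkowski's inequality bounds all positive moments of this sum.

Let $y_n<\infty$ be the maximum of $\avg{Z_a^{-\theta}}$ over marked laws with $n$ levels. A root with one child multiplies $Z_a^{-\theta}$ by $\mu(a)^\theta$. At a branching root $Z_a\ge c(Z'+Z'')$, where $Z'$ belongs to the marked child and $Z''$ to the independent unbiased one. Using $(Z'+Z'')^{-\theta}\le Z'^{-\theta}1_{Z''\le\eta}+\eta^{-\theta}$, we get
\[
y_n\le\Bigl[\frac{(1-p)\mu(a)^\theta}{\mu(2)}+C\chi(\eta)\Bigr]y_{n-1}+C\eta^{-\theta}.
\]
By (\ref{theta}) the bracket is less than one for small $\eta$, so $y_n$ is bounded.

Finally we check (R) for the power family. With $H-n$ and $H-w$ fixed, the marked trees for different $H$ can be coupled by growing one tree downward. For a fixed node $B$, both $Z_0(B)$ and $Z_a(B)$ converge in $L^2$. This is the martingale convergence off the marked line, and dominated convergence in (\ref{spine}) on it. If $B\ne B'$ are at level $m$, the flux between them due to an ancestor $A$ whose layer joins them is
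\[
\Lambda^{-m}\pi(A)(1-e^{-b})e^{-(n_A-m)b}[\pi(B|A)\pi(B'|A)]^aZ_a(B)Z_a(B').
\]
This proves (R). It also holds for the chain, whose rescaled coarse-grained fluxes depend only on the top levels.

\section{Moments of Resistances and Fluxes}

In this appendix we prove (\ref{m1})--(\ref{m4}). Let $\zeta_B\ge0$ be a function of the sub-tree under $B$. For a tree with root $A$ and $s\ge0$, put $\Sigma_d=\sum_B\pi(B|A)^{-s}\zeta_B$, summed over the nodes $d$ levels below $A$. For $0<r\le2$ we claim that
\begin{equation}\label{lemma}
\avg{\Sigma_d^r}\le C(d+1)^3\beta^d\sup\avg{\zeta^r},\qquad
\beta=\max\{\mu(-rs),\mu(-s)^r\}.
\end{equation}
The supremum is over marked laws at the level of $B$.

Consider first an unbiased tree. For $r\le1$ the claim follows from subadditivity of $y^r$. For $1<r\le2$ we use $(y+y')^r\le y^r+y'^r+2(yy')^{r/2}$, as in \cite{KP}. Independence and Jensen's inequality give
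\begin{equation}\label{rec}
\overline{\Sigma_d^r}\le\mu(-rs)\,\overline{\Sigma_{d-1}^r}+C\bigl(\mu(-s)^{d-1}\,\overline\zeta\bigr)^r .
\end{equation}
In both cases $\overline{\Sigma_d^r}\le C(d+1)\beta^d\,\overline{\zeta^r}$.

In a marked tree, split $\Sigma_d$ into the marked term and at most $d$ side sub-trees. By (\ref{rho}) and $\psi\in[\delta,1-\delta]$, the side sub-tree starting $l$ levels below $A$ has $r$-th moment at most $C\mu(-rs)^l\,\overline{\Sigma_{d-l}^r}$. The marked term has $r$-th moment at most $\mu(-rs)^d\sup\avg{\zeta^r}$. The $r$-th power of a sum of $d+1$ terms is at most $d+1$ times the sum of their $r$-th powers, which proves (\ref{lemma}).

For (\ref{m1}), write
\[
\Lambda^{-m}S^{(d)}_{i_m}=\sum_{l\ge d}\Lambda^{-l}\sum_{A\preceq i_m;\ n_A=m-l}\pi(A|i_m)^{-1}U_A .
\]
Apply (\ref{lemma}) with $s=1$ and $r=\theta$. By (\ref{T}) we have $\beta<\Lambda^\theta$, so the $\theta$-th moments of the terms decrease geometrically in $l$. We sum them by subadditivity if $\theta\le1$ and by Minkowski's inequality otherwise. In particular, under every marked law,
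\begin{equation}\label{tail}
{\rm Prob}(S_{i_m}>t)\le C\Lambda^{-\theta(n(t)-m)}.
\end{equation}

The variable in (\ref{m2}) equals $\sum_{l>d}\Lambda^{-l}V_{i_{m+l}}/\pi(i_m|i_{m+l})$. By H\"older's inequality, (F) and (\ref{rho}), its $l$-th term has mean at most $C(\mu(-u)^{1/u}/\Lambda)^l$ for any $u>1$. The ratio is less than one for $u$ close to $1$.

For (\ref{m3}), note that either the domain of a leaf $j$ is $j_n$, with $n=n(t)$, or the parent of the domain has $S>t$. A child has at least the fraction $\delta$ of its parent's weight. Hence for $u>0$
\begin{equation}\label{Jb}
J_t(j)^u\le C\Bigl[1+\sum_{m=1}^n\pi(j_m|j_n)^{-u}\,1\{S_{j_m}>t\}\Bigr].
\end{equation}
Take $j=i$. All levels up to $n$ have $s_m\ge1$, so by independence, (\ref{rho}) and (\ref{tail}), the $m$-th term has mean at most $C(\mu(1-u)\Lambda^{-\theta})^{n-m}$. Since $\mu(-1)<\Lambda^\theta$, the sum is bounded for some $u>2$. The same argument applies to $J_{\tw}(i)$.

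Next sum (\ref{Jb}), with $u=\sigma$ and time $\tw$, over the leaves of a node $B$ at level $w$:
\[
\xi_B\le CZ_0(B)+C\sum_{d<w}\mu(0)^{-d}\sum_{A\preceq B;\ n_A=w-d}\pi(A|B)^{-\sigma}Z_0(A)\,1\{S_A>\tw\}.
\]
By (\ref{tail}) and H\"older's inequality, $Z_0(A)1\{S_A>\tw\}$ has second moment at most $C\Lambda^{-\theta'd}$ for any $\theta'<\theta$. Convexity gives $\mu(-\sigma)^2\le\mu(0)\mu(-2\sigma)$. By (\ref{lemma}), the $d$-th term thus has second moment at most $C(d+1)^3(\mu(-2\sigma)\Lambda^{-\theta'})^d$. This decreases geometrically for $\theta'$ close to $\theta$. So $\avg{\xi^2}\le C$ under every marked law, which completes (\ref{m3}).

Finally, (\ref{lemma}) with $\zeta=\xi$, $s=\sigma$ and $r=2$ gives (\ref{m4}), because (T) implies $\beta<\Lambda^{2\sigma}$.

\section{Existence of the Scaling Function}

In this appendix we prove Theorem 2. Put $T=\Lambda^\nu t$ and $T_{\rm w}=\Lambda^\nu\tw$, with $n=n(T)$ and $w=n(T_{\rm w})$. Then $n-\nu$, $w-\nu$ and $\Lambda^{\nu x}Q_{nw}$ do not depend on $\nu$. Since $XY$ is bounded in $L^r$ for some $r>1$, it suffices by (\ref{ident}) to show that $XY$ converges in law as $\nu\to\infty$ and $H-\nu\to\infty$. We make four successive approximations. The error of each is as small as we wish in probability, uniformly for large $\nu$ and $H-\nu$.

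First, restrict the sum in $Y$ to the leaves of $A=i_{n\vee w+l}$, with $l$ a large constant. The error is at most $\sum_{d>l}Y_d$, which is controlled by (\ref{far}). For fixed $l$, both $N_A/\mu(0)^w$ and $G\equiv1+S_A/(T\wedge T_{\rm w})$ are tight. It is therefore enough to approximate $\pi(A)k_T(i,j)$ and $\pi(A)k_{T_{\rm w}}(i,j)$ uniformly in $j\in A$. We treat the former, the latter being the same. By (\ref{diag}), $\pi(A)R^{(m)}_{uT}(j,j)\le G$ for $j\in A$, $u\ge1$ and $m\ge n_A$.

Second, replace the propagator by resolvents. For every $\eta>0$ there are finitely many real $c_k$ and $u_k\in[1,2]$ such that
\[
\Bigl|e^{-y}-\sum_k\frac{c_k}{1+u_ky}\Bigr|\le\frac\eta{1+y}\qquad(y\ge0).
\]
Indeed, with $v=y/(1+y)$ we have $(1+y)/(1+uy)=1/(1+(u-1)v)$. The derivatives with respect to $u$ at $u=1$ give all powers of $v$, so Weierstrass's theorem applies to $(1+y)e^{-y}$. By the spectral sum, replacing $\pi(A)k_T$ by $\pi(A)\sum_kc_kR_{u_kT}$ costs at most $\eta G$.

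Third, delete the layers above level $m=n_A+l'$. By (\ref{off}), each $\pi(A)R_{uT}(i,j)$ changes by at most $2TG^2\Psi_m/\pi(A)$. By (\ref{m2}) this is small for a large constant $l'$.

Fourth, merge the leaves under each node $B\preceq i_m$ at level $m-d$ into a single state. Write $R=R^{(m)}_{uT}$, and let $\cQ$ be the corresponding form on the sub-tree under $i_m$. The resolvent $\hat R$ of the merged dynamics is obtained by restricting $\cQ$ to functions which are constant on each $B$. Thus $R-\hat R$ is positive semidefinite, and $\hat R(j,j)$ is the maximum of $2g_j-\cQ(g)$ over such functions $g$.

To bound the difference, take $f=R(j,\cdot)\ge0$, so that $\cQ(f)=f_j=R(j,j)$. Let $g_k$ be the length of the set
\[
[0,f_k]\setminus\bigcup_B\,[\min_Bf,\max_Bf].
\]
Then $g$ is constant on each $B$. Also $0\le g\le f$, and no difference of $g$ exceeds the corresponding difference of $f$ in absolute value, so $\cQ(g)\le\cQ(f)$. By (\ref{osc}),
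\[
f_j-g_j\le\sum_B(D_B\cE_B(f))^{1/2}\le\Bigl(\frac{R(j,j)}T\sum_BD_B\Bigr)^{1/2}.
\]
For $j\in A$ we conclude that
\[
0\le\pi(A)[R(j,j)-\hat R(j,j)]\le2\bigl(G\,S^{(d)}_{i_m}/T\bigr)^{1/2}.
\]
Positive semidefiniteness extends this bound to the absolute values of the off-diagonal elements in $A$. By (\ref{m1}) it is small for a large constant $d$, which we also choose so that $m-d\le n\wedge w$.

The resulting approximation to $XY$ is a continuous function, independent of $\nu$, of the finitely many variables listed in (R) for the marked tree under $i_m$. It therefore converges in law. Since the errors are arbitrarily small, the laws of $XY$ are Cauchy in the Prokhorov metric, and so they converge.

The limit in (\ref{scal}) is multiplied by $\Lambda^{-x}$ when both times are multiplied by $\Lambda$. This gives the periodicity of $\tilde q$, and its bounds follow from Theorem 1.

\end{document}
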